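# Homoclinic tangles along a closed branch: complete bifurcation equations and the network of multi-humped orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyn and Hüls bounded the maximal invariant set near a homoclinic tangency between two solution sets of symbolic bifurcation equations. We upgrade their theorem to a topological conjugacy, with estimates for all derivatives. We then extend the conjugacy from one tangency to a whole closed branch of homoclinic orbits. Solving the resulting equations, we determine how the $n$-humped orbits are connected, for every $n$ and a density-one set of spacings between the humps. For planar maps with four folds we count the closed curves of each length.

## 1. Previous results and what is new

Let $f:\mathbb R^k\times\Lambda_0\to\mathbb R^k$ be $C^\infty$, where $\Lambda_0$ is an open interval. Each $f(\cdot,\lambda)$ is a diffeomorphism with hyperbolic fixed point $0$.

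Beyn and Hüls [BH] consider a homoclinic tangency with one common tangent direction. We use the numbering of their 2011 preprint. To each symbolic sequence $s$ they attach an equation $g_s(\tau,\lambda)=0$. Their Theorem 1 says that every orbit in a neighbourhood of the tangency gives a solution with $\|\tau\|\le\rho_\tau$, and that every solution in a possibly smaller ball $\|\tau\|\le r_\tau$ gives such an orbit. Their Theorem 5 expands $g_s$ with a $C^0$ interaction error $O(e^{-aN/2})$, where $N$ is the least spacing of humps. They leave open:

1. whether one can take $r_\tau=\rho_\tau$ (Remark 2);
2. whether the reduction is continuous in $s$ (Remark 2);
3. estimates for the derivatives of $g_s$ (Remark 6);
4. whether the closed curves of $n$-humped orbits partition a certain graph into alternating cycles (Hypothesis 7). Their Theorem 8 assumes this.

Other local reductions use Shilnikov's coordinates [S, GS] or Lin's method [L, K]. The most general one I know is Rademacher's [R], which treats each itinerary near a fixed heteroclinic network with tangencies and gives the leading interaction terms. It is local in the parameter.

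Global results are known for reversible systems near a curve of heteroclinic cycles. Two-pulse orbits lie on closed curves [KLSW]. For planar reversible maps the same holds generically for $n$-pulses whose passage times exceed an $n$-dependent threshold [B]. That theorem does not say which orbits share a curve or how many curves there are.

This paper proves the following.

* **Theorem 1** answers questions 1–3 for the functions of [BH], with any number of tangent directions, and doubles the exponent of the error. Errors of this size are familiar in Lin's and Shilnikov's coordinates.
* **Theorem 2** gives one conjugacy for the whole tangle along a closed branch, through tangencies of arbitrary order.
* **Theorem 3** determines all connections between $n$-humped orbits under an explicit separation condition. The required spacing does not depend on $n$.
* **Theorem 4** proves Hypothesis 7 for separated spacings, proves two conclusions of [BH, Theorem 8] unconditionally, and gives exact counts.

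To my knowledge Theorems 2–4 are new. One case remains open. Beyn and Hüls use equal spacings, which for $n\ge3$ are not separated. For these I prove Theorem 4(b), but not Hypothesis 7 itself.

## 2. Results

Put $\hat f(x,\lambda)=(f(x,\lambda),\lambda)$, and let $\operatorname{Inv}\mathcal U$ be the maximal $\hat f$-invariant subset of $\mathcal U$. Let $\bar\mu(\lambda),\bar\nu(\lambda)\in(0,1)$ be the spectral radii of the stable part of $\partial_xf(0,\lambda)$ and of the inverse of its unstable part.

Let $\mathcal P_N$ be the family of sets $I\subset\mathbb Z$ whose distinct elements differ by at least $N$, with the product topology. This is the subshift $\Omega_N$ of [BH], and $I$ lists the times of the humps. Unmarked sequence norms are supremum norms.

### 2.1 One tangency

Let $\bar x$ be a nonzero homoclinic orbit at $\lambda=0$, and put $\mathcal O=\{0\}\cup\{\bar x_t:t\in\mathbb Z\}$. We use the following standard facts [P].

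The equation $z_{t+1}=\partial_xf(\bar x_t,0)z_t$ has exponential dichotomies on both half-lines, with any exponent $\alpha<\alpha_*:=-\log\max(\bar\mu(0),\bar\nu(0))$. Its bounded solutions, and those of the adjoint equation $w_t^T\partial_xf(\bar x_t,0)=w_{t-1}^T$, form spaces of the same dimension $d$. These solutions and $\bar x_t$ are $O(e^{-\alpha|t|})$.

Suppose $d\ge1$. Let $u_t,w_t$ be $k\times d$ matrices whose columns form $\ell^2$-orthonormal bases of the two spaces. For $\tau\in\ell^\infty(\mathbb Z,\mathbb R^d)$ put
$$p_I(\tau)_t=\sum_{\ell\in I}(\bar x_{t-\ell}+u_{t-\ell}\tau_\ell).$$
With $y=p_I(\tau)+z$, consider the following system for $v=(z,g)$:
$$
\begin{gathered}
y_{t+1}-f(y_t,\lambda)+\sum_{\ell\in I}w_{t-\ell}g_\ell=0\quad(t\in\mathbb Z),\\
\sum_t u_{t-\ell}^Tz_t=0\quad(\ell\in I),\qquad g_\ell=0\quad(\ell\notin I).
\end{gathered}\tag{1}
$$
For $d=1$ this is the system that defines the functions $x_{\mathbb Z,s}$ and $g_s$ of [BH].

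**Theorem 1.** Let $0<a<\alpha_*$. There are $N_0,\varepsilon_0,\rho_0$ such that, for $I\in\mathcal P_{N_0}$ and $\|\tau\|,|\lambda|\le\rho_0$, system (1) has a unique solution $v_I(\tau,\lambda)=(z_I,g_I)$ of norm at most $\varepsilon_0$. It is smooth in $(\tau,\lambda)$ and has the following properties.

**(a)** For every $j\ge0$, the Fréchet derivatives in $(\tau,\lambda)$ satisfy
$$|D^jv_I(\tau,\lambda)_t-D^jv_{I'}(\tau',\lambda)_t|\le C_j\sup_\ell e^{-a|t-\ell|}\big(|1_I(\ell)-1_{I'}(\ell)|+|\tau_\ell-\tau'_\ell|\big).$$

**(b)** Put $\gamma(\tau_0,\lambda)=g_{\{0\}}(\tau,\lambda)_0$. For $\ell\in I$ and $j\ge0$,
$$\big|D^j[g_I(\tau,\lambda)_\ell-\gamma(\tau_\ell,\lambda)]\big|\le C_je^{-a\operatorname{dist}(\ell,I\setminus\{\ell\})}.$$

**(c)** Give the product topology to
$$Z_{N,\rho}=\{(I,\tau,\lambda):I\in\mathcal P_N,\ \operatorname{supp}\tau\subset I,\ \|\tau\|,|\lambda|\le\rho,\ g_I(\tau,\lambda)=0\}.$$
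For all small $\rho$ and large $N$ there is a neighbourhood $\mathcal U$ of $\mathcal O\times\{0\}$ such that $\Psi(I,\tau,\lambda)=(y_0,\lambda)$ is a homeomorphism $Z_{N,\rho}\to\operatorname{Inv}\mathcal U$. It conjugates the shift to $\hat f$.

**(d)** Suppose also that $\gamma(\cdot,0)$ has no zero of norm $\rho$. For large $N$ there are open sets $U\supset\mathcal O$ and $\Lambda\ni0$ with
$$\operatorname{Inv}(U\times\Lambda)=\Psi(Z_{N,\rho}\cap\{\lambda\in\Lambda\}).$$

By (a), each coordinate of the reduction is Hölder continuous in the symbolic sequence. Part (d) is the equality $r_\tau=\rho_\tau$ with the product neighbourhoods used in [BH]. Its hypothesis holds for all small $\rho$ at every tangency of finite order.

### 2.2 A closed branch

A *regular isola* is a smooth embedding $\theta\mapsto(q(\theta),h(\theta))\in\ell^\infty\times\Lambda_0$ of the circle $\Gamma=\mathbb R/\mathbb Z$ such that:

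* $q(\theta)$ is a nonzero homoclinic orbit at $\lambda=h(\theta)$;
* the curve is disjoint from its nontrivial time translates;
* at each $\theta$, either $d=0$, or $d=1$ and $c_\lambda:=\sum_tw_t^T\partial_\lambda f(q_t(\theta),h(\theta))\ne0$.

The tangencies are the critical points of $h$. Fix a compact interval $\Lambda\subset\Lambda_0$ with $h(\Gamma)$ in its interior, and put
$$\mathcal K=(\{0\}\times\Lambda)\cup\{(q_t(\theta),h(\theta)):t\in\mathbb Z,\ \theta\in\Gamma\}.$$

**Theorem 2.** Let $0<\kappa<1$. There are $N_0$ and smooth functions $R_{I,\ell}:\Gamma^I\times\Lambda\to\mathbb R$, for $\ell\in I\in\mathcal P_{N_0}$, with the following property. For every $N\ge N_0$, the set $\mathcal K$ has an open neighbourhood $\mathcal U_N$ in $\mathbb R^k\times\Lambda$ such that $\hat f$ on $\operatorname{Inv}\mathcal U_N$ is topologically conjugate to the shift on the set of solutions $(I,\theta,\lambda)$, $I\in\mathcal P_N$, of
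$$\lambda=h(\theta_\ell)+R_{I,\ell}(\theta,\lambda)\qquad(\ell\in I).\tag{2}$$
This set carries the topology of $(\Gamma\sqcup\{*\})^{\mathbb Z}\times\Lambda$. If $\ell^-<\ell<\ell^+$ are the neighbours of $\ell$ in $I$, possibly infinite, then
$$|D^jR_{I,\ell}|\le C_j\Big(\bar\mu(\lambda)^{(1-\kappa)(\ell-\ell^-)}+\bar\nu(\lambda)^{(1-\kappa)(\ell^+-\ell)}\Big)\qquad(j\ge0).\tag{3}$$

### 2.3 The network

Let $I$ have $n\ge2$ elements, with successive gaps $m=(m_1,\dots,m_{n-1})$. Put $m_0=m_n=\infty$, and let $Z(m)\subset\Gamma^n\times\Lambda$ be the solution set of (2).

Assume that $h$ is a Morse function with distinct critical values. We call its critical points *folds* and the arcs between them *branches*. A *word* over a regular value assigns to each hump a branch over that value.

**(E)** At each fold $c$, the stable part of $\partial_xf(0,h(c))$ has exactly one eigenvalue $\mu_c$ of largest modulus, counted with multiplicity. The same holds for the inverse of the unstable part, with eigenvalue $\nu_c$.

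Under (E), let $w$ and $c_\lambda$ belong to the orbit $q(c)$. For $h(\theta)=h(c)$ define
$$\beta_c^-(\theta)=-\frac1{c_\lambda}\lim_{j\to\infty}\mu_c^{-2j}w_{-j-1}^Tq_j(\theta),\qquad
\beta_c^+(\theta)=\frac1{c_\lambda}\lim_{j\to\infty}\nu_c^{-2j}w_{j-1}^Tq_{-j}(\theta).$$
These are the interaction coefficients of Lin's method. The limits exist by Lemma 2 below. For $\sigma\in h^{-1}(h(c))^n$ and $\sigma_i=c$, put
$$\delta_i=\beta_c^-(\sigma_{i-1})\mu_c^{m_{i-1}}+\beta_c^+(\sigma_{i+1})\nu_c^{m_i},\qquad e_i=|\mu_c|^{m_{i-1}}+|\nu_c|^{m_i}.$$
Terms with infinite exponent are zero. Call $m$ *$b$-separated* if
$$|\delta_i-\delta_j|\ge b(e_i+e_j)$$
for all $c$, all $\sigma$, and all $i\ne j$ with $\sigma_i=\sigma_j=c$.

**Theorem 3.** Assume (E). For every $b>0$ and every sufficiently small $\varepsilon>0$ there is $N$, independent of $n$, with the following property. If $m$ is $b$-separated and $\min m_i\ge N$, then $Z(m)$ is a finite union of disjoint smooth closed curves, described as follows.

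**(a)** Over an interval at distance at least $\varepsilon^2$ from the critical values, $Z(m)$ consists of one graph for each word.

**(b)** Over $|\lambda-h(c)|\le\varepsilon^2$, a word with no hump on a branch ending at $c$ continues as a graph. Every other word passes through exactly one quadratic turning point and returns with exactly one hump moved to the other branch at $c$. Among the humps approaching $c$, this is the one with largest $\delta_i$ if $c$ is a minimum, and with smallest $\delta_i$ if $c$ is a maximum. There are no other solutions.

Moreover:

**(c)** Suppose that all $\beta_c^\pm(\theta)\ne0$, which is automatic for $k=2$, and that $|\mu_c|\ne|\nu_c|$ at every fold. Then there is $b>0$ such that, for each $n$, all but a proportion $O(1/M)$ of the vectors in $\{N,\dots,M\}^{n-1}$ are $b$-separated.

Now take the configuration found numerically in [BH] for the Hénon map. There are four branches $0,1,2,3$, and branches $i,j$ meet at the parameter value $\lambda^{ij}$, where
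$$\lambda^{30}<\lambda^{12}<\tilde\lambda<\lambda^{01}<\lambda^{23}.$$
The *length* of a component of $Z(m)$ is the number of its points over $\tilde\lambda$.

The graph of [BH] has vertex set $\{0,1,2,3\}^n$. An $R$-edge changes one letter $0\leftrightarrow1$, or one letter of a word in $\{2,3\}^n$ by $2\leftrightarrow3$. An $L$-edge changes one letter $1\leftrightarrow2$, or one letter of a word in $\{0,3\}^n$ by $0\leftrightarrow3$.

**Theorem 4.** In this configuration the following hold, with $N$ large and independent of $n$.

**(a)** For the separated gaps of Theorem 3, the components of $Z(m)$ correspond bijectively to the cycles of a partition of the vertices into alternating $LR$-cycles.

**(b)** For all $m$ with $\min m_i\ge N$, without (E) or separation, every component has length divisible by $4$. The words $0^n$ and $2^n$ lie in the same component.

**(c)** Let $k=2$ and $|\det\partial_xf(0,\lambda)|\ne1$ on $\Lambda$. There are $K,\kappa_0>0$ such that, whenever
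$$N\le\min m_i,\qquad\max m_i\le(1+\kappa_0)\min m_i,\qquad|m_i-m_j|\ge K\quad(i\ne j),$$
the curves are given by one row of the table below. The row depends only on $f$ and the isola. Here $j\ge0$ and $Q_n=4^{n-1}-(n+1)2^{n-2}$.

| Type | Curves for each $j$ | Further curves of length 4 |
|---|---|---|
| I | $\binom{n-1}{j}$ of length $4(j+1)$ | $Q_n$ |
| II | $\binom{n-2}{j}$ of length $8j+12$ | $Q_n$ |
| III | $\binom{n-1}{j}$ of length $4\cdot3^j$ | $0$ |
| IV | $\binom{n-2}{j}$ of length $16\cdot3^j$ | $0$ |

Only type I has three curves for $n=2$, as observed in [BH]. For $n=2,3,4$ it gives $(2,1)$, $(9,2,1)$ and $(45,3,3,1)$ curves of lengths $4,8,\dots$. These are exactly the entries of Table 1 in [BH]. For $n=5$ it gives $(209,4,6,4,1)$, whereas their computation, which uses equal gaps, gives $(205,6,6,4,1)$.

## 3. Proof of Theorem 1

Fix $\alpha\in(a,\alpha_*)$. A *weight* is a positive sequence with $\omega_t\le e^{a|t-t'|}\omega_{t'}$ for all $t,t'$. Put $\|v\|_\omega=\sup_t|v_t|/\omega_t$. Uniformly over all weights,
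$$\sum_\ell e^{-\alpha|t-\ell|}\omega_\ell\le C\omega_t.\tag{4}$$

Write $G_I(v;\tau,\lambda)\in\ell^\infty(\mathbb Z,\mathbb R^{k+d})$ for the left sides of (1). Let $L_{I,A}$ be the linear operator obtained from them by replacing $y_{t+1}-f(y_t,\lambda)$ with $z_{t+1}-A_tz_t$.

**Lemma 1.** There are $N_0,\delta_0,C$ such that, if $I\in\mathcal P_{N_0}$ and $\sup_t|A_t-\partial_xf(p_I(0)_t,0)|\le\delta_0$, then $L_{I,A}$ is invertible on $\ell^\infty$. Moreover $\|L_{I,A}^{-1}\phi\|_\omega\le C\|\phi\|_\omega$ for all bounded $\phi$ and all weights.

*Proof.* We use a limit-operator argument to prove $\|v\|_\omega\le C\|Lv\|_\omega$ for bounded $v$ and weights bounded away from zero.

If this fails, there is a sequence of examples with $N\to\infty$, $\delta_0\to0$, $\|v\|_\omega=1$ and $\|Lv\|_\omega\to0$. Translate and rescale so that $\omega_0=1$ and $|v_0|\ge1/2$. Then $|v_t|\le e^{a|t|}$ and $Lv\to0$ pointwise. Along a subsequence, $v$ converges pointwise and $I$ converges to a set with at most one element. Since $a<\alpha$, dominated convergence shows that the nonzero limit $(z,g)$ solves the limiting homogeneous system.

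If the limit set is empty, then $g=0$ and $z_{t+1}=\partial_xf(0,0)z_t$. The growth bound forces $z=0$.

If it is $\{\ell\}$, pairing the first equation with $w_{\cdot-\ell}$ gives $g=0$. By the dichotomies and the growth bound, $z$ is bounded. Hence $z$ is a combination of the columns of $u_{\cdot-\ell}$, and the second equation gives $z=0$. Both cases are contradictions.

For a general weight, apply the estimate to $\max(\omega,\epsilon)$ and let $\epsilon\to0$.

For surjectivity, first let $A_t=\partial_xf(p_I(0)_t,0)$. If $I$ is finite, $L$ is an injective compact perturbation of the invertible operator belonging to $I=\emptyset$, so it is invertible. If $I$ is infinite, solve for $I\cap[-j,j]$ and take a pointwise limit of the uniformly bounded solutions. A Neumann series handles the other $A$, after decreasing $\delta_0$. ∎

**Existence.** Let $I\in\mathcal P_N$. Each $t$ has distance at least $N/2$ from all but one element of $I$. Therefore
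$$\|G_I(0;\tau,\lambda)\|\le C(\|\tau\|+|\lambda|+e^{-aN/2}).$$
Each derivative of $G_I$ is bounded on bounded sets, uniformly in $I$. By Lemma 1, the map $v\mapsto v-D_vG_I(0;0,0)^{-1}G_I(v;\tau,\lambda)$ contracts a fixed small ball when $\rho_0$ is small and $N_0$ is large. This gives a unique smooth solution $v_I$ with uniformly bounded derivatives, and $\|v_I\|\le C\|G_I(0;\tau,\lambda)\|$. Uniqueness gives shift equivariance.

In particular, if $\ell\in I$ is nearest to $t$, then
$$|y_t-\bar x_{t-\ell}|\le C(\|\tau\|+|\lambda|+e^{-aN/2}).\tag{5}$$
For $I=\emptyset$ we have $y=0$.

**Parts (a) and (b).** Fix $\zeta=\tau'-\tau$, and let $\omega_t$ be the supremum in (a). Unless it vanishes identically, it is a weight. Put $V=v_I(\tau,\lambda)$, $V'=v_{I'}(\tau+\zeta,\lambda)$ and
$$E=G_I(V';\tau,\lambda)-G_{I'}(V';\tau+\zeta,\lambda).$$
By (4), the affine function $p_I(\tau)-p_{I'}(\tau+\zeta)$ and its derivative are bounded in $\|\cdot\|_\omega$. The other terms in which $G_I$ and $G_{I'}$ differ are either supported on $I\triangle I'$, where $\omega\ge1$, or are sums over $I\triangle I'$ to which (4) applies. So every derivative of $E$ in $(\tau,\lambda)$ is uniformly bounded in $\|\cdot\|_\omega$.

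The mean value formula gives $M(V-V')=-E$, where
$$M=\int_0^1D_vG_I(V'+s(V-V');\tau,\lambda)\,ds.$$
Lemma 1 applies to $M$. The derivatives of $M$ of positive order are multiplications by uniformly bounded sequences, so they are bounded in $\|\cdot\|_\omega$. Leibniz's rule and induction on $j$ give $\|D^j(V-V')\|_\omega\le C_j$. This is (a). Taking $I'=\{\ell\}$, $\tau'=\tau$ and $t=\ell$ gives (b).

**Part (c).** By (a) and the uniform Lipschitz bound in $\lambda$, the set $Z_0:=Z_{N_0,\rho_0}$ is compact and $\Psi$ is continuous on it. Let $d_0=\operatorname{dist}(\bar x_0,\mathcal O\setminus\{\bar x_0\})>0$, and put
$$I(y)=\{t:|y_t-\bar x_0|<d_0/2\}.$$
Adjust $N_0,\rho_0$ so that the right side of (5) is below $d_0/3$. Then $I=I(y)$ on $Z_0$. The second line of (1) reads
$$\sum_{\ell'\in I}\Big(\sum_tu_{t-\ell}^Tu_{t-\ell'}\Big)\tau_{\ell'}=\sum_tu_{t-\ell}^T\big(y-p_I(0)\big)_t\qquad(\ell\in I).\tag{6}$$
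The operator on the left is $\mathrm{Id}+O(e^{-aN_0})$, so $y$ also determines $\tau$. Hence $\Psi$ embeds $Z_0$.

Let $V_\delta$ be the open $\delta$-neighbourhood of $\mathcal O$, and consider orbits $y$ in $V_\delta$ with $|\lambda|\le\delta$. We claim that, uniformly as $\delta\to0$, the least gap of $I(y)$ tends to infinity and $\|y-p_{I(y)}(0)\|\to0$.

To see this, translate a supposed violation to time $0$ and take a pointwise limit. The limit is an orbit in $\mathcal O$, so it is $0$ or a translate of $\bar x$. The sets $I(y)$ then converge to the empty set or to the corresponding singleton. This excludes both kinds of violation.

For small $\delta$, define $\tau$ by (6) and put $z=y-p_{I(y)}(\tau)$. Both are small, and $(z,0)$ solves (1). By uniqueness,
$$\operatorname{Inv}(V_\delta\times[-\delta,\delta])\subset\Psi(Z_0).\tag{7}$$
Fix such a $\delta\le\rho_0$. By (5), the orbits coming from $Z_{N,\rho}$ stay in $V_\delta$ when $\rho\le\delta$ is small and $N$ is large.

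Let $\mathcal E$ be the $\Psi$-image of those elements of $Z_0$ for which $0\in I$, and either $|\tau_0|>\rho$ or $I\cap[1,N-1]\ne\emptyset$. Define $\mathcal E^+$ in the same way with $|\tau_0|\ge\rho$. The set $\mathcal E^+$ is compact. By injectivity it misses $\mathcal O\times\{0\}$, which is the image of the triples $(I,0,0)$ with $|I|\le1$. Hence
$$\mathcal U=(V_\delta\times[-\rho,\rho])\setminus\mathcal E$$
is a neighbourhood of $\mathcal O\times\{0\}$. By (7) and injectivity, $\operatorname{Inv}\mathcal U=\Psi(Z_{N,\rho})$.

**Part (d).** By (b), for large $N$ no element of $Z_{N,\rho}$ with $\lambda=0$ has $|\tau_0|=\rho$. So the slices at $\lambda=0$ of the compact sets $\Psi(Z_{N,\rho})$ and $\mathcal E^+$ are disjoint. Choose an open $U\subset V_\delta$ that contains the first slice and whose closure misses the second. By compactness, the same holds for the slices at all $\lambda$ in a small interval $\Lambda$. Now (7) gives the assertion. ∎

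## 4. Proof of Theorem 2

We combine Shilnikov's boundary value problem [S] with a tubular chart around the entire isola.

**Step 1: passage near the fixed point.** Choose coordinates $x=(x^s,x^u)$ near $0$, smooth in $\lambda\in\Lambda$, in which the local invariant manifolds are the coordinate subspaces. Then
$$f(x,\lambda)=(\mathcal A(x,\lambda)x^s,\ \mathcal B(x,\lambda)x^u).$$
Use adapted inner products, patched over $\Lambda$ by a partition of unity and made standard by a linear change of coordinates. On a small box $B=\{|x^s|,|x^u|\le r\}$ we then have
$$\|\mathcal A\|\le\bar\mu^{1-\kappa/2},\qquad\|\mathcal B^{-1}\|\le\bar\nu^{1-\kappa/2}.$$
From now on, $a>0$ is a constant with $\max(\bar\mu,\bar\nu)^{1-\kappa}\le e^{-a}$ on $\Lambda$.

Let $|X|,|Y|\le r$. The orbit segments $x_0,\dots,x_m$ in $B$ with $x_0^s=X$ and $x_m^u=Y$ are the fixed points of
$$x^s_0=X,\quad x^s_{t+1}=\mathcal A(x_t)x^s_t,\quad x^u_t=\mathcal B(x_t)^{-1}x^u_{t+1},\quad x^u_m=Y.$$
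For small $r$ this is a contraction of $B^{m+1}$, uniformly in $m$. So there is exactly one such segment. Its derivatives in $(X,Y,\lambda)$ are bounded uniformly in $m$, and $|x_t|\le C(e^{-at}+e^{-a(m-t)})$. The remaining boundary values are
$$
\begin{aligned}
S_m&:=x_m^s=\mathcal A(x_{m-1})\cdots\mathcal A(x_0)X,\\
U_m&:=x_0^u=\mathcal B(x_0)^{-1}\cdots\mathcal B(x_{m-1})^{-1}Y.
\end{aligned}\tag{8}
$$
Differentiating these products $j$ times costs a factor $O(m^j)$. Hence
$$|D^jS_m|\le C_j\bar\mu^{(1-\kappa)m},\qquad|D^jU_m|\le C_j\bar\nu^{(1-\kappa)m}.\tag{9}$$
A point of $B$ stays in $B$ in forward time exactly when $x^u=0$, and in backward time exactly when $x^s=0$. Accordingly, put $S_\infty=U_\infty=0$.

**Step 2: passage along a hump.** By compactness of $\Gamma$, there is $T$ such that $q_t(\theta)\in\frac12B$ for all $\theta$ and all $|t|\ge T$. The points $(q_{-T}(\theta),h(\theta))$ form an embedded circle $\Gamma^-$, because a point determines its orbit and a tangent vector determines its linearised orbit. The set $\mathcal K\setminus\Gamma^-$ is compact.

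For $(P,\lambda)$ near $\Gamma^-$, let $Q$ be the $2T$-th iterate of $P$, and put
$$\Phi(P,\lambda)=(\xi,\eta):=(P^s,Q^u).$$
Then $\Phi=0$ on $\Gamma^-$.

An adjoint solution $w$ along $q(\theta)$ is bounded exactly when it annihilates the tangent spaces of both invariant manifolds. This means $w_{-T-1}^u=0$ and $w_{T-1}^s=0$. Pairing such a $w$ with the linearised equation and summing over $-T\le t<T$ gives
$$w_{T-1}^T(0,d\eta)-w_{-T-1}^T(d\xi,0)=c_\lambda\,d\lambda.\tag{10}$$
The full sum $c_\lambda$ appears for two reasons. A $\lambda$-dependent coordinate change alters this sum only by a telescoping series with sum zero. In our coordinates the omitted terms vanish, since $\partial_\lambda f$ is tangent to the coordinate subspaces.

A nonzero covector annihilating the range of $D\Phi$ would give a nonzero bounded adjoint solution with $c_\lambda=0$. By regularity, $D\Phi$ is therefore onto along $\Gamma^-$.

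Extend $\theta$ to a smooth retraction onto $\Gamma^-$. Then $(\theta,\Phi)$ is a diffeomorphism from a compact neighbourhood $\mathcal N$ of $\Gamma^-$ onto $\Gamma\times\mathcal D$, where $\mathcal D$ is a small box. We arrange that $\mathcal N\cap\mathcal K=\Gamma^-$ and that $P,Q\in B$ on $\mathcal N$. In this chart,
$$\lambda=\tilde h(\theta,\xi,\eta),\qquad Q^s=X(\theta,\xi,\eta),\qquad P^u=Y(\theta,\xi,\eta)$$
are smooth functions, and $\tilde h(\theta,0,0)=h(\theta)$.

**Step 3: matching.** Let $I\in\mathcal P_N$, $\theta\in\Gamma^I$ and $\lambda\in\Lambda$. Write $X_\ell,Y_\ell$ for the values of $X,Y$ at $(\theta_\ell,\xi_\ell,\eta_\ell)$, and consider
$$\xi_\ell=S_{\ell-\ell^--2T}(X_{\ell^-},Y_\ell,\lambda),\qquad\eta_\ell=U_{\ell^+-\ell-2T}(X_\ell,Y_{\ell^+},\lambda).\tag{11}$$
By (9), this is a uniform contraction of $\mathcal D^I$ for $N\ge N_1$, say. Its solution is smooth in $(\theta,\lambda)$, with uniformly bounded derivatives. Define
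$$R_{I,\ell}=\tilde h(\theta_\ell,\xi_\ell,\eta_\ell)-\tilde h(\theta_\ell,0,0).$$
Differentiating (11) and using (9) gives (3).

Equation (2) says that each hump belongs to the parameter value $\lambda$. By Steps 1 and 2, its solutions correspond bijectively to the orbits satisfying
$$(y_{\ell-T},\lambda)\in\mathcal N\ \text{ for }\ell\in I,\qquad y_t\in B\ \text{ whenever }\operatorname{dist}(t,I)\ge T.\tag{12}$$

**Step 4: completeness.** Let $V_\epsilon$ be the open $\epsilon$-neighbourhood of $\mathcal K$ in $\mathbb R^k\times\Lambda$. For small $\epsilon$, the set $V_\epsilon\cap\mathcal N$ is open and closed in $V_\epsilon$. Give an orbit in $V_\epsilon$ the pattern $I=\{\ell:(y_{\ell-T},\lambda)\in\mathcal N\}$.

As $\epsilon\to0$, pointwise limits of such orbits are $0$ or translates of some $q(\theta)$, and the patterns converge to the empty set or the corresponding singleton. As in the proof of (7), it follows that for small $\epsilon$ every orbit in $V_\epsilon$ has $I\in\mathcal P_{N_1}$ and satisfies (12). Fix such an $\epsilon$.

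Conversely, take a solution of (2) with $I\in\mathcal P_N$, and let $\ell\in I$ be nearest to $t$. Then $|y_t-q_{t-\ell}(\theta_\ell)|+|\lambda-h(\theta_\ell)|\to0$ uniformly as $N\to\infty$. For bounded $|t-\ell|$ this follows from $(\xi_\ell,\eta_\ell)\to0$. For large $|t-\ell|$, both $y_t$ and $q_{t-\ell}$ are small by Step 1. Thus for $N\ge N_0$ the orbit stays in $V_{\epsilon/2}$ and has pattern $I$. The empty pattern gives the zero orbit.

Put
$$\mathcal U_N=V_\epsilon\setminus\bigcup_{j=1}^{N-1}(\mathcal N\cap\hat f^{-j}\mathcal N).$$
This is an open neighbourhood of $\mathcal K$, and its orbits are exactly the orbits in $V_\epsilon$ with pattern in $\mathcal P_N$. They stay in $V_{\epsilon/2}$ and their patterns vary continuously, so $\operatorname{Inv}\mathcal U_N$ is compact. The map to $(I,\theta,\lambda)$ is continuous, bijective and equivariant. It is therefore a conjugacy. ∎

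A uniformly small change of an orbit does not change its pattern. So $Z(m)$ is open and compact in the space of all homoclinic orbits in $\ell^\infty\times\mathbb R$, and its components are components of that space, as in [BH].

## 5. Proof of Theorem 3

The principle that the most displaced fold is reached first is used for weakly coupled lattices in [BBS]. Here we need it uniformly in the number of humps and in the ratios of the displacements.

Take $\kappa=0.05$. Fix a fold $c$, normalise $h(c)=0$, and drop the subscript $c$.

**Lemma 2.** The limits $\beta^\pm(\theta)$ exist. Suppose $m\to\infty$ and $m\lambda\to0$.

* If $X\to q_T(\theta)^s$ and $Y\to q_{-T}(c)^u$, then $\mu^{-m}S_{m-2T}(X,Y,\lambda)$ is bounded, and its image under $\partial_\xi\tilde h(c,0,0)$ tends to $\beta^-(\theta)$.
* If $X\to q_T(c)^s$ and $Y\to q_{-T}(\theta)^u$, then $\nu^{-m}U_{m-2T}(X,Y,\lambda)$ is bounded, and its image under $\partial_\eta\tilde h(c,0,0)$ tends to $\beta^+(\theta)$.

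For $k=2$, each function $\beta^\pm$ is nonzero and has constant sign.

*Proof.* By (E), the powers of $A=\mathcal A(0,0)/\mu$ converge to a rank-one projection $\Pi$. Choose a norm with $\|A\|\le1$. A product of $M$ matrices $A+E_t$ with $\sum\|E_t\|\le s$ then differs from $A^M$ by at most $e^s-1$.

Applied to the tails of the orbits, this shows that $\mu^{-j}q_j(\theta)^s$ converges to a vector in the range of $\Pi$, and that $\mu^{-j}w_{-j-1}$ converges. So $\beta^-$ exists. It pairs a covector and a vector at $0$, so it does not depend on the coordinates.

In the product (8) for $S_{m-2T}$, the $t$-th factor divided by $\mu$ is
$$A+O(e^{-at}+e^{-a(m-t)}+|\lambda|).$$
This gives boundedness. Fix $j$, and split off the first and the last $j-T$ factors. In the limit, the first group maps $X$ to $q_j(\theta)^s$. The last group, acting on covectors, maps $w_{-T-1}$ to $w_{-j-1}$. The middle group, divided by $\mu^{m-2j}$, is $\Pi+O(e^{-aj})+o(1)$. By (10),
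$$\partial_\xi\tilde h(c,0,0)=-c_\lambda^{-1}(w^s_{-T-1})^T.$$
Letting $m\to\infty$ and then $j\to\infty$ proves the first assertion. The second follows in the same way from the product for $U$ and from $\partial_\eta\tilde h(c,0,0)=c_\lambda^{-1}(w^u_{T-1})^T$.

For $k=2$, the normalised factors are positive scalars whose deviations from $1$ are summable. So $\beta^-(\theta)$ is a fixed nonzero constant times a positive multiple of $q_T(\theta)^s$. The latter is continuous and nonzero on the connected set $\Gamma$. The same argument applies to $\beta^+$. ∎

**Part (a).** Away from the folds, use $\tau_i=h(\theta_i)$ as a coordinate on each branch. Then (2) becomes $\tau_i=\lambda-R_i(\tau,\lambda)$. By (3) this is a contraction for large $N$, uniformly in $n$. Neither (E) nor separation is used here.

**Part (b).** Suppose $c$ is a minimum; the other case follows by replacing $\lambda$ with $-\lambda$. We take $\varepsilon$ small and then $N$ large.

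Every solution with $|\lambda|\le\varepsilon^2$ lies near a unique $\sigma\in h^{-1}(0)^n$. Put $J=\{i:\sigma_i=c\}$. Choose coordinates with $h=\tau_i^2$ for $i\in J$ and $h=\tau_i$ for $i\notin J$. The equations become
$$\lambda=\tau_i^2+R_i\quad(i\in J),\qquad\lambda=\tau_i+R_i\quad(i\notin J).$$
The solutions in question have $|\tau_i|\le2\varepsilon$ for $i\in J$. If $J=\emptyset$, argue as in (a).

Otherwise, work in the box where $|\tau_i|\le3\varepsilon$ for $i\in J$ and all other variables, including $\lambda$, have modulus at most $10\varepsilon^2$. There (3) gives
$$\|R_i\|_{C^2}\le Ce_i^{0.9}.\tag{13}$$
Let $*\in J$ maximise $\delta_i$. First solve
$$\lambda=\tau_*^2+R_*,\qquad\tau_i=\tau_*^2+R_*-R_i\quad(i\notin J)$$
by contraction. This expresses $\lambda$ and the $\tau_i$ with $i\notin J$ as functions of $\tau_J$, with uniformly bounded $C^2$ norms. The remaining equations are
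$$\tau_j^2=\tau_*^2+\Delta_j(\tau_J)\qquad(j\in J\setminus\{*\}),\tag{14}$$
where $\Delta_j=R_*-R_j$. With $E_j=e_*+e_j$, we have $\|\Delta_j\|_{C^2}\le CE_j^{0.9}$.

*Claim.* For all $\tau_J$ in the box,
$$\tau_*^2+\Delta_j\ge\min(\tfrac14,\tfrac b2)\,(\tau_*^2+E_j).\tag{15}$$

If $\tau_*^2\ge E_j^{3/4}$, this follows from the bound on $\Delta_j$. Otherwise $|\lambda|\le E_j^{1/2}$. Below, $o(1)$ refers to $\varepsilon\to0$ and $N\to\infty$, uniformly in all other data. For $i\in\{*,j\}$,
$$R_i=(\partial_\xi\tilde h(c,0,0)+o(1))\,\xi_i+(\partial_\eta\tilde h(c,0,0)+o(1))\,\eta_i.$$
If $|\mu|^{m_{i-1}}\ge E_j^2$, then $m_{i-1}=O(|\log E_j|)$, so $m_{i-1}\lambda=o(1)$. By Lemma 2, the first term equals $\beta^-(\sigma_{i-1})\mu^{m_{i-1}}+o(E_j)$. If $|\mu|^{m_{i-1}}<E_j^2$, the same formula holds because $\xi_i=O(E_j^{1.8})$ by (9). The second term is treated in the same way.

Thus $R_i=\delta_i+o(E_j)$ for $i\in\{*,j\}$. Separation gives $\Delta_j\ge bE_j/2$, which proves the claim.

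By (15), no $\tau_j$ with $j\in J\setminus\{*\}$ vanishes on a solution. Fix the signs of these variables, and fix $\tau_*\in[-2\varepsilon,2\varepsilon]$. Then (14) is the fixed point problem
$$\tau_j=\pm\sqrt{\tau_*^2+\Delta_j(\tau_J)}.$$
It maps the cube $|\tau_j|\le3\varepsilon$ into itself. By (15), row $j$ of its derivative has norm $O(E_j^{0.9-0.5})=o(1)$. So each choice of signs gives exactly one smooth arc, parametrised by $\tau_*$. These disjoint arcs contain all the solutions.

It remains to count turning points. Let primes denote derivatives along an arc, and write $\tau=\tau_J$. Differentiating (14) gives
$$2\tau_j\tau_j'=2\tau_*+D\Delta_j\tau',\qquad
2\tau_j\tau_j''=2-2(\tau_j')^2+D^2\Delta_j(\tau',\tau')+D\Delta_j\tau''.$$
By (15), these imply $\|\tau'\|\le C+o(1)\|\tau'\|$, and then $\|\tau''\|\le Ce_*^{-1/2}+o(1)\|\tau''\|$. Since $\lambda=\tau_*^2+R_*$, estimate (13) yields
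$$\lambda''=2+O(e_*^{0.4})>0.$$
Also $\lambda-\tau_*^2\to0$ uniformly as $N\to\infty$. The part of the arc with $\lambda\le\varepsilon^2$ therefore has exactly one turning point, which is quadratic, and its ends have $\tau_*$ close to $\pm\varepsilon$. Only hump $*$ changes branch. Together with (a), this shows that $Z(m)$ is a compact one-manifold without boundary.

**Part (c).** The finitely many numbers $|\beta_c^\pm(\theta)|$ lie in an interval $[b_0,b_1]$ with $b_0>0$. Suppose that, at every fold, any two of the $2(n-1)$ numbers $|\mu_c|^{m_i},|\nu_c|^{m_i}$ differ by a factor of at least $6b_1/b_0$.

The difference $\delta_i-\delta_j$ has at most four terms, and their scales are distinct members of this list. If $S$ is the largest of these scales, then
$$|\delta_i-\delta_j|\ge\tfrac12b_0S\ge\tfrac18b_0(e_i+e_j),\tag{16}$$
and the term of scale $S$ determines the sign. So $m$ is $(b_0/8)$-separated.

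Taking logarithms shows that every other $m$ lies within bounded distance of one of finitely many hyperplanes. These are proper hyperplanes because $|\mu_c|\ne|\nu_c|$. There are $O(M^{n-2})$ such vectors in $\{N,\dots,M\}^{n-1}$. ∎

## 6. Proof of Theorem 4

**Part (a).** Follow a word to the right from $\tilde\lambda$, using Theorem 3. If it contains a $0$ or a $1$, it turns near $\lambda^{01}$ and one such letter changes. Otherwise it continues to $\lambda^{23}$, where one letter changes by $2\leftrightarrow3$. In both cases it returns along an $R$-edge. Likewise it returns from the left along an $L$-edge. These arcs exhaust $Z(m)$, and each word lies on exactly one arc of each kind.

**Part (b).** By Sard's theorem, we can add arbitrarily small constants to the right sides of (2) so that the solution set is a regular compact one-manifold. Its points over $\tilde\lambda$ are still labelled by the words.

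Let the constants tend to zero along a sequence for which the partition of the words into curves is fixed. Hausdorff limits of these curves are connected subsets of $Z(m)$. So the words in any component of $Z(m)$ form a union of classes of this partition. It therefore suffices to treat the regular case.

Orient the curves by the cofactor vector of the Jacobian of (2). Over $\tilde\lambda$, the Jacobian in $\theta$ is diagonally dominant. Up to a fixed sign, the direction in which a curve crosses $\tilde\lambda$ is therefore $\prod_i\operatorname{sign}h'(\theta_i)$.

Along an arc in $\lambda\le\tilde\lambda$, no hump can reach a maximum of $h$. So each letter either stays fixed or changes by $1\leftrightarrow2$ or $3\leftrightarrow0$, and each change reverses the sign of $h'$. The two ends cross $\tilde\lambda$ in opposite directions, so an odd number of letters change. Hence the number of letters in $\{2,3\}$ changes parity.

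Along an arc in $\lambda\ge\tilde\lambda$, only the changes $0\leftrightarrow1$ and $2\leftrightarrow3$ can occur, and this parity is preserved. A closed curve thus has an even number of left arcs, and equally many right arcs. Its length is divisible by $4$.

Next fix $\lambda_-\in(\lambda^{30},\lambda^{12})$ and $\lambda_+\in(\lambda^{01},\lambda^{23})$. Over $[\lambda_-,\lambda_+]$, no hump can enter or leave branch $3$. The solutions there with no hump on branch $3$ form a compact one-manifold with exactly two boundary points. These are the continuation of $0^n$ to $\lambda_-$ and the continuation of $2^n$ to $\lambda_+$. They must be the ends of the same arc.

**Part (c).** Condition (E) is automatic in the plane. Since $|\det\partial_xf(0,\lambda)|=\bar\mu/\bar\nu$, the same one of $|\mu_c|,|\nu_c|$ is larger at every fold. Say it is $|\mu_c|$; the other case is symmetric.

For large $K,N$ and small $\kappa_0$, estimate (16) applies, and every $|\mu_c|^{m_i}$ dominates every $|\nu_c|^{m_j}$, for $1\le i,j<n$. Hence
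$$\operatorname{sign}(\delta_i-\delta_j)=\operatorname{sign}\beta_c^-\cdot\operatorname{sign}(\mu_c^{m_{i-1}}-\mu_c^{m_{j-1}}).$$
By Lemma 2, the first factor does not depend on $\sigma$. The second does not depend on $c$, because the stable eigenvalue has constant sign on $\Lambda$.

Relabel the humps in the order of the numbers $\mu_c^{m_{i-1}}$. Then each fold either always changes the first eligible letter, or always changes the last. Which rule it uses does not depend on $n$ or $m$.

*The inner folds $\lambda^{12},\lambda^{01}$.* These folds preserve the set $S$ of positions whose letter is not $3$. For $|S|=j$, their edges form a graph on $\{0,1,2\}^j$. Every vertex has one edge of each kind, except that $0^j$ has no $L$-edge and $2^j$ has no $R$-edge. So the graph consists of cycles and one path from $0^j$ to $2^j$. Let $p_j$ be the number of vertices of this path, with $p_0=1$.

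Suppose both inner folds use the same rule, say "first". For each word $v$ of length $j-1$, the words $0v,1v,2v$ form a path. The $L$-edge at $0v$ and the $R$-edge at $2v$ act on $v$. So the graph for $j$ arises from the graph for $j-1$ by replacing each vertex with a path on three vertices. Hence $p_j=3^j$, and there are no cycles.

Suppose the rules differ, say $R$ changes the first eligible letter and $L$ the last. Write a word as $2^rv0^s$ with $r,s$ maximal. If $v$ has at least two letters, then $R$ toggles its first letter within $\{0,1\}$ and $L$ toggles its last letter within $\{1,2\}$. Both moves preserve $r$ and $s$, so the word lies on a $4$-cycle. The remaining words have $v$ empty or $v=1$, and they form the path. Hence $p_j=2j+1$. Summing over $S$, the number of these $4$-cycles is
$$\frac14\sum_j\binom nj(3^j-2j-1)=Q_n.$$

*The outer folds $\lambda^{30},\lambda^{23}$.* Here every letter is eligible. The left fold joins the $0$-ends of the paths for $S$ and $S\triangle\{i_L\}$. The right fold joins the $2$-ends of the paths for $S$ and $S\triangle\{i_R\}$. Each of $i_L,i_R$ is $1$ or $n$, according to the rule at that fold.

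If $i_L=i_R$, the paths close up in pairs. This gives $\binom{n-1}{j}$ curves of length $p_j+p_{j+1}$.

If $i_L\ne i_R$, they close up in fours. This gives $\binom{n-2}{j}$ curves of length $p_j+2p_{j+1}+p_{j+2}$.

Substituting $p_j=2j+1$ gives types I and II. Substituting $p_j=3^j$ gives types III and IV. ∎
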